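# Finite groups of automorphisms of varieties of non-negative logarithmic Kodaira dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite groups acting on open algebraic varieties by means of equivariant divisor classes. Let $X$ be a complex variety of dimension $n$ whose smooth locus has non-negative logarithmic Kodaira dimension. We prove that $\operatorname{Aut}(X)$ is Jordan: every finite subgroup has an abelian subgroup of bounded index, generated by at most $2n$ elements. This settles Popov's problem on Jordan automorphism groups for these varieties, and is the logarithmic counterpart of a theorem of Prokhorov and Shramov. If $X$ is also smooth and affine, then a single torus acting on $X$ contains a subgroup of bounded index of every finite subgroup. No unproved case of the minimal model program or of abundance is used.

## 1. Introduction

In this paper we attach equivariant divisor classes to a valuation at infinity of an open variety, and use them to describe its finite groups of automorphisms. All varieties are irreducible and defined over $\mathbb C$.

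A group is called *Jordan* if there is a constant $c$ such that each of its finite subgroups has an abelian subgroup of index at most $c$. Popov introduced this notion and asked for which varieties $X$ the group $\operatorname{Aut}(X)$ is Jordan ([Pop1], [Pop2, Problem A]).

For complete varieties, the basic positive result is due to Prokhorov and Shramov [PS1]: if $X$ is not uniruled, in particular if $\kappa(X)\ge0$, then even $\operatorname{Bir}(X)$ is Jordan. For open varieties the corresponding condition is $\bar\kappa(X)\geq 0$, where $\bar\kappa$ is Iitaka's logarithmic Kodaira dimension. As far as we know, the problem has remained open under this condition. We prove the following.

**Theorem 5.3.** *Let $X$ be a variety of dimension $n$ with $\bar\kappa(X_{\rm reg})\ge0$. Then there is a constant $c$ such that every finite subgroup of $\operatorname{Aut}(X)$ has an abelian subgroup of index at most $c$, generated by at most $2n$ elements.*

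The variety need not be quasi-projective. Abelian varieties show that $2n$ cannot be lowered.

The theorem is not of a birational nature. If $E$ is an elliptic curve, then $\bar\kappa(E\times\mathbb G_m)=0$. Yet Zarhin [Zar] showed that $\operatorname{Bir}(E\times\mathbb G_m)$ is not Jordan. His theta groups even preserve the logarithmic form $dz\wedge dt/t$.

Several cases were known. If $\bar\kappa(X)=n$, then $\operatorname{Aut}(X)$ is finite [Iit, Chapter 11]. Popov treated closed subvarieties of tori, using Rosenlicht's theorem on units [Pop1, Theorem 2.16]. With no assumption on $\bar\kappa$, the group $\operatorname{Aut}(X)$ is known to be Jordan for:

- projective varieties [MZ], and surfaces [BZ1];
- varieties that are not uniruled or have irregularity zero ([PS1] with [Bir]);
- smooth affine varieties of nonzero Euler characteristic [Mun];
- quasi-projective varieties birational to $Z\times\mathbb P^1$, where $Z$ is smooth projective without rational curves, and quasi-projective threefolds not birational to $E\times\mathbb P^2$ [BZ2].

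See [LMZ] for a survey. These results do not cover, in general, open uniruled varieties of positive irregularity, and this is where Zarhin's groups occur.

For affine varieties we can say where the finite subgroups lie.

**Theorem 6.2.** *Let $X$ be a smooth affine variety with $\bar\kappa(X)\ge0$. Then there are a torus $T$ acting faithfully on $X$ and a constant $c$ such that $[G:G\cap T]\le c$ for every finite subgroup $G$ of $\operatorname{Aut}(X)$.*

In particular, if such an $X$ has no nontrivial $\mathbb G_m$-action, then its finite groups of automorphisms have bounded order.

Our starting point is the method of Hashimoto [Has]. He studies the group $\operatorname{Cl}(G,X)$ of equivariant rank-one reflexive sheaves, which depends only on points of codimension one. He controls its difference from $\operatorname{Cl}(X)$ by the finite generation of units modulo constants. In his five-term sequence the obstruction to linearizing a class lies in $H^2(G,\mathcal O^\times)$. Zarhin's groups are such obstructions, for classes of unbounded degree. So the task is to show that biregular automorphisms involve only finitely many classes. We borrow this method, although we do not need the theorems of [Has].

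The proof of Theorem 5.3 has two parts. First suppose that $G$ fixes a monomial valuation $v$ whose center $V$ is not uniruled. We enlarge $\operatorname{Cl}(X)$ by the value group of $v$, and obtain a finitely generated group modulo classes from the Albanese variety. It follows that the initial forms of functions on $X$ define, up to bounded index, elements of $\operatorname{Cl}(G,Z)$ for a model $Z$ of $V$. Their underlying sheaves do not depend on $G$, and this gives the Jordan property. Bandman and Zarhin [BZ2] argue in a related way with boundary sections of $\mathbb P^1$-fibrations.

Second, a logarithmic form supplies finitely many such valuations, one of which is fixed by a subgroup of bounded index of $G$. Here we use Birkar's theorem on Fano varieties. Its use for producing small orbits goes back to Prokhorov and Shramov [PS2]; see also [BFMS] for pairs of Fano type.

Section 2 fixes notation and states the results that we quote. Section 3 treats the stabilizer of a valuation. Section 4 produces the fixed valuations. Theorem 5.3 is proved in Section 5, and Theorem 6.2 in Section 6.

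## 2. Preliminaries

**(2.1)** The letter $G$ denotes a finite group. A number is *bounded* if it has an upper bound that does not depend on $G$. We often replace $G$ by a subgroup of bounded index. By Minkowski's theorem, finite groups of automorphisms of a fixed finitely generated abelian group have bounded order. A point is regarded as a variety that is not uniruled.

**(2.2)** Let $X$ be a smooth variety. An *snc compactification* of $X$ is a smooth complete variety $\bar X\supset X$ such that $D=\bar X\setminus X$ is a simple normal crossing divisor. The space
$$P_m(X)=H^0(\bar X,m(K_{\bar X}+D))$$
depends only on $X$, and $\operatorname{Aut}(X)$ acts on it [Iit, Chapter 11]. The condition $\bar\kappa(X)\ge0$ means that $P_m(X)\neq0$ for some $m>0$.

A *stratum* of an snc divisor is the ambient variety, or an irreducible component of an intersection of components of the divisor.

**(2.3)** Let $V$ be a stratum of codimension $r$. Let $x_1,\dots,x_r$ be equations, at the generic point of $V$, of the components containing $V$. Each $w\in\mathbb R_{\ge0}^r$ defines a monomial valuation with $v(x_i)=w_i$ [JM, Section 3]. We denote the cone of these valuations by $C_V$.

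Suppose that the $w_i$ are linearly independent over $\mathbb Q$. Then we identify the value group with $\mathbb Z^r$, so that $v(x^\lambda)=\lambda$. The associated graded ring of the function field is
$$\operatorname{gr}=\bigoplus_{\lambda\in\mathbb Z^r}\operatorname{gr}_\lambda,\qquad \operatorname{gr}_\lambda=\mathbb C(V)\cdot\operatorname{in}(x^\lambda),$$
where $\operatorname{in}(f)$ is the initial form of $f$.

A finite group of field automorphisms over $\mathbb C$ that fixes $v$ acts faithfully on $\operatorname{gr}$. Indeed, an element $g\ne1$ has an eigenvector $f$ with eigenvalue $\zeta\ne1$, and then $g^*\operatorname{in}(f)=\zeta\operatorname{in}(f)$.

**Lemma 2.4.** *In this situation, let $p\in V$ be a point at which the $x_i$ are equations of the components containing $V$. If $f\ne0$ has no poles through $p$ except along these components, then $\operatorname{in}(f)\in\mathcal O_{V,p}\cdot\operatorname{in}(x^{v(f)})$.*

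*Proof.* Multiplying by a monomial, we may assume that $f$ is regular at $p$. Let $\mathfrak a_\gamma$ be the ideal generated by the $x^\mu$ with $\mu\geq0$ and $\langle w,\mu\rangle\ge\gamma$. Take the largest $\gamma$ with $f\in\mathfrak a_\gamma$. Then $\gamma=\langle w,\mu\rangle$ for a unique $\mu$, and $f\equiv ux^\mu$ modulo monomials of larger weight. By maximality, $u\notin(x_1,\dots,x_r)$. Hence $\operatorname{in}(f)=u|_V\operatorname{in}(x^\mu)$. ∎

**(2.5)** We use the following four results.

1. ([BCHM, Corollary 1.3.3]; see [Pro] for the equivariant form.) Let $G$ act on a smooth projective klt pair $(Y,B)$ with $K_Y+B$ not pseudo-effective. Then there is an equivariant birational contraction $Y\dashrightarrow Y'$ that does not decrease log discrepancies. Moreover, there is an equivariant fibration $Y'\to Y''$ with $\dim Y''<\dim Y'$, for which $-(K_{Y'}+B')$ is relatively ample.
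2. ([Bir, Theorem 1.1].) Fix $d$ and $\epsilon>0$. The projective varieties $F$ of dimension $d$ that carry a boundary $B$, with $(F,B)$ $\epsilon$-lc and $-(K_F+B)$ ample, form a bounded family. In particular, each has a very ample divisor $H$ with $-K_F\cdot H^{d-1}\le C(d,\epsilon)$.
3. ([PS1, Section 4].) A variety that is not uniruled has a projective $\mathbb Q$-factorial model on which every birational self-map is an isomorphism in codimension one.
4. ([MZ].) The automorphism group of a projective variety is Jordan.

## 3. The stabilizer of a monomial valuation

**(3.1)** Let $X$ be a smooth variety of dimension $n$, with an snc compactification $(\bar X,D)$. Let $V$ be a stratum of $D$ of codimension $r$, and assume that $V$ is not uniruled. Fix $v\in C_V$ with $\mathbb Q$-linearly independent weights, and set
$$\mathcal G=\{g\in\operatorname{Aut}(X)\mid v\circ g^*=v\}.$$
Then $\mathcal G$ acts on $\operatorname{gr}$ and preserves the grading. Let $Z$ be a model of $V$ as in (2.5), **3**. As $\mathcal G$ acts on $\operatorname{gr}_0=\mathbb C(Z)$, it permutes the prime divisors of $Z$.

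Let $\alpha:\bar X\to A$ be the Albanese morphism. Each $g\in\mathcal G$ induces an automorphism $\bar g$ of $A$ with $\alpha g=\bar g\alpha$. Let $\xi_0\in A$ be the image of the generic point of $V$. This is the center of $v$ on $A$, so $\bar g\xi_0=\xi_0$. We call a divisor $Q$ on $A$ *admissible* if $\xi_0\notin\operatorname{Supp}Q$.

Define $\mathcal C$ to be the quotient of $\operatorname{Div}(X)\oplus\mathbb Z^r$ by the subgroup generated by the elements
$$(\operatorname{div}_Xh,\ v(h))\quad(h\in\mathbb C(X)^\times),\qquad(\alpha^*Q|_X,\ 0)\quad(Q\text{ admissible}).$$
The group $\mathcal G$ acts on $\mathcal C$ by $g^*(E,\lambda)=(g^*E,\lambda)$. Let $\mathcal G_1$ be the kernel of this action.

**Lemma 3.2.** *For every finite $G\subset\mathcal G$, the index $[G:G\cap\mathcal G_1]$ is bounded.*

*Proof.* Every divisor class on $A$ has an admissible member. So the cokernel of $\mathbb Z^r\to\mathcal C$ is $\operatorname{Cl}(X)/\alpha^*\operatorname{Pic}(A)$. As $\operatorname{Pic}^0(\bar X)=\alpha^*\operatorname{Pic}^0(A)$, this is a quotient of the Néron–Severi group of $\bar X$. Thus $\mathcal C$ is finitely generated, and Minkowski's theorem applies. ∎

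**(3.3)** Let $x_1,\dots,x_r$ be as in (2.3), and put $x_0=1$ and $e_i=v(x_i)$. Let $H$ be the sum of the polar divisors of the $x_i$ on $\bar X$. It does not contain $V$. For a point $\xi$ of the scheme $A$, let
$$\Gamma_\xi=\{f\in\mathbb C(X)\mid \operatorname{div}f+H\ge0\text{ on }X\cap\alpha^{-1}(U)\text{ for some open }U\ni\xi\}.$$
Note that $x_0,\dots,x_r\in\Gamma_\xi$.

For a prime divisor $P$ of $Z$, let $\xi_P$ be the image of its generic point under $Z\dashrightarrow V\to A$. It is a specialization of $\xi_0$, and $\xi_{gP}=\bar g\xi_P$. For $0\le i\le r$, define
$$I_i(P)=\sum\mathcal O_{Z,P}\cdot\operatorname{in}(f)\ \subset\ \operatorname{gr}_{e_i},$$
where $f$ runs through the elements of $\Gamma_{\xi_P}$ with $v(f)=e_i$. This is a nonzero submodule of a one-dimensional $\mathbb C(Z)$-vector space. So it is either free of rank one or the whole space.

**Lemma 3.4.**

1. *For all but finitely many $P$, we have $I_i(P)=\mathcal O_{Z,P}\operatorname{in}(x_i)$ for all $i$.*
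2. *For $g\in\mathcal G_1$ and any $P$, there is $u\in\mathbb C(Z)^\times$ such that $u\cdot g^*I_i(gP)=I_i(P)$ for all $i$.*

*Proof.* **1.** With finitely many exceptions, $\mathcal O_{Z,P}=\mathcal O_{V,p}$ for a point $p$ of codimension one in $V$ with the following properties. It lies neither on $H$ nor on a component of $D$ not containing $V$, and the $x_i$ are equations of the remaining components at $p$. Then $\xi_P=\alpha(p)$. So an element of $\Gamma_{\xi_P}$ has no poles through $p$ except along these components. Apply Lemma 2.4.

**2.** As $g$ fixes the class of $(H|_X,0)$ in $\mathcal C$, we can write
$$g^*H-H=\operatorname{div}h+\alpha^*Q\quad\text{on }X,$$
with $Q$ admissible and $v(h)=0$. Let $q$ be an equation of $Q$ at $\xi_P$. It is a unit at $\xi_0$, so $v(\alpha^*q)=0$. Put $h'=h\cdot\alpha^*q$. Over a neighborhood of $\xi_P$ we have $g^*H=H+\operatorname{div}h'$ on $X$. Therefore
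$$h'\cdot g^*\Gamma_{\xi_{gP}}=\Gamma_{\xi_P}.$$
As $v(h')=0$, we may take $u=\operatorname{in}(h')$. ∎

**Theorem 3.5.** *Every finite subgroup $G$ of $\mathcal G$ has an abelian subgroup of bounded index, generated by at most $2n$ elements.*

*Proof.* By Lemma 3.2, we may assume that $G\subset\mathcal G_1$.

*Step 1.* We construct sheaves on $Z$. Let $\mathcal P$ be the set of those $P$ for which some $I_i(P)$ is not free. By Lemma 3.4, it is finite and $\mathcal G_1$-stable. For $1\le i\le r$, define a free submodule of rank one of $\operatorname{gr}_{e_i}$ by
$$M_i(P)=\begin{cases}I_i(P)\,I_0(P)^{-1}&(P\notin\mathcal P),\\ \mathcal O_{Z,P}\operatorname{in}(x_i)&(P\in\mathcal P).\end{cases}$$
By Lemma 3.4, **1**, these are the stalks in codimension one of a rank-one reflexive subsheaf $\mathcal M_i$ of the constant sheaf $\operatorname{gr}_{e_i}$. The sheaves $\mathcal M_i$ do not depend on $G$.

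*Step 2.* We show that they are equivariant. For $P\notin\mathcal P$, the factor $u$ of Lemma 3.4, **2** cancels, and $g^*M_i(gP)=M_i(P)$.

Passing to a subgroup of bounded index, we may assume that $G$ fixes each $P\in\mathcal P$. Then $g^*M_i(P)=\mathfrak m_P^{k(g)}M_i(P)$ for a homomorphism $k:G\to\mathbb Z$. As $G$ is finite, $k=0$.

*Step 3.* We make the action on $Z$ regular. The group $\operatorname{Bir}(Z)$ acts on the finitely generated group of Weil divisors of $Z$ modulo numerical equivalence. So we may assume that $G$ fixes the numerical class of a fixed ample divisor. An isomorphism in codimension one that takes an ample divisor to an ample divisor is an isomorphism. Hence $G$ acts regularly on $Z$, and each $\mathcal M_i$ defines an element of $\operatorname{Cl}(G,Z)$.

The automorphisms of $Z$ fixing an ample numerical class form a group with finitely many components. So we may also assume that $G$ maps into $\operatorname{Aut}^0(Z)$.

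*Step 4.* Let $Z^\sharp$ be the relative $\operatorname{Proj}$ over $Z$ of
$$\operatorname{Sym}(\mathcal O_Z\oplus\mathcal M_1\oplus\dots\oplus\mathcal M_r)/\text{torsion}.$$
It is a projective variety that does not depend on $G$, and its function field is the fraction field of $\operatorname{gr}$. By Steps 2 and 3, $G$ acts regularly on $Z^\sharp$. The action is faithful by (2.3). By (2.5), **4**, we may assume that $G$ is abelian.

As $Z$ is not uniruled, $\operatorname{Aut}^0(Z)$ is an abelian variety of dimension at most $n-r$. The kernel of $G\to\operatorname{Aut}^0(Z)$ acts on each $\operatorname{gr}_{e_i}$ by roots of unity, so it embeds in $(\mathbb C^\times)^r$. Thus $G$ is generated by at most $2(n-r)+r$ elements. ∎

The following consequence needs no assumption on $\bar\kappa$.

**Corollary 3.6.** *If some component of the boundary of an snc compactification of a smooth variety $X$ is not uniruled, then $\operatorname{Aut}(X)$ is Jordan.*

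*Proof.* A divisorial valuation whose center on $\bar X$ has codimension at least two has a ruled residue field. So the components of $D$ that are not uniruled are exactly the divisorial valuations with no center on $X$ whose residue field is not uniruled. Hence $\operatorname{Aut}(X)$ permutes them. Apply Theorem 3.5 with $r=1$. ∎

## 4. Finite groups preserving a logarithmic form

**(4.1)** Let $L$ be the function field of a variety of dimension $n$. A nonzero rational $n$-form $\omega$ is *logarithmic* if $\operatorname{ord}_E\omega\ge-1$ for every divisorial valuation $E$ of $L$. We call $E$ *polar* if equality holds.

A *model* of $(L,\omega)$ is a smooth complete variety $Y$ with function field $L$ on which $\operatorname{div}\omega$ has snc support. Write $\operatorname{div}\omega=N_Y-\Delta_Y$, where $\Delta_Y$ is the polar divisor. By a stratum of $Y$ we mean a stratum of $\Delta_Y$.

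A stratum $W$ carries a nonzero residue $\omega_W$, defined up to sign. It is a model of $(\mathbb C(W),\omega_W)$, and its strata are the strata of $Y$ contained in $W$.

**(4.2)** We recall the structure of $\Sigma=\bigcup_WC_W$, where $W$ runs through the strata of $Y$. This is the Kontsevich–Soibelman skeleton of $\omega$; compare [MN].

(a) The set $\Sigma$ does not depend on $Y$. Indeed, it consists of the quasi-monomial valuations of log discrepancy zero for $(Y,\Delta_Y)$ [JM, Section 5]. These vanish on $N_Y$, so $\Sigma$ is also the set of those of log discrepancy zero for $(Y,-\operatorname{div}\omega)$. In particular, a divisorial valuation lies in $\Sigma$ if and only if it is polar.

(b) Let $v$ lie in the interior of $C_V$, and let its weights span a $\mathbb Q$-vector space of dimension $s$. Then the residue field of $v$ is $\mathbb C(V)(t_1,\dots,t_k)$. Here $k=\dim C_V-s$, and the $t_j$ form a basis of the group of monomials of value zero. If $v$ is divisorial, a change of monomial coordinates shows that the residue of $\omega$ is
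$$\pm\,\omega_V\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}.$$

(c) Let $Y_0$ be a model, and let $G\subset\operatorname{Aut}(L/\mathbb C)$ preserve $\omega$. By equivariant resolution, there is a projective model $Y$ with a regular $G$-action and a morphism $Y\to Y_0$ with the following property. The support of $\operatorname{div}\omega$ on $Y$ and the preimage of its support on $Y_0$ lie in a common snc divisor. We call such a $Y$ *adapted*.

At the generic point of a stratum of $Y$, the equations of the components of $\Delta_{Y_0}$ are then units times monomials. So each cone of $Y$ embeds linearly in a cone of $Y_0$. By (a), the cones of $Y$ subdivide those of $Y_0$.

If the interior of $C_W$ lies in the interior of $C_V$, then $W$ is birational to $V\times\mathbb P^k$, with $k=\dim C_V-\dim C_W$. To see this, apply (b) to an element of $C_W$ with independent weights.

**Lemma 4.3.** *Let $0<t<1$. Whether $K_Y+t\Delta_Y$ is pseudo-effective does not depend on the projective model $Y$.*

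*Proof.* It suffices to show that for a morphism $\pi:Y'\to Y$ of models, the exceptional divisor
$$K_{Y'}+t\Delta_{Y'}-\pi^*(K_Y+t\Delta_Y)$$
is effective. Let $E$ be an exceptional prime divisor, and let $a$ be its log discrepancy for $(Y,\Delta_Y)$. Its coefficient is $a+(1-t)\operatorname{ord}_E\Delta_Y-1$, increased by $t$ if $E$ is polar.

If $E$ is not polar, then $a$ is a positive integer by (4.2), (a). If $E$ is polar, then $\operatorname{ord}_E\Delta_Y\ge1$. In both cases the coefficient is non-negative. ∎

**Proposition 4.4.** *There is a constant $c=c(L,\omega)$ with the following property. If a finite group $G$ acts on a projective model $Y$ and preserves $\omega$, then some stratum of $Y$ that is not uniruled has a $G$-orbit of size at most $c$.*

*Proof.* We use induction on $n$. If $Y$ is not uniruled, take $Y$ itself. So assume that $Y$ is uniruled, and fix a projective model $Y_0$.

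*Step 1.* We find a component of $\Delta_Y$ with bounded orbit. As $K_{Y_0}$ is not pseudo-effective, neither is $K_{Y_0}+t\Delta_{Y_0}$ for some rational $t\in(0,1)$. We fix such a $t$. By Lemma 4.3, $K_Y+t\Delta_Y$ is not pseudo-effective either.

Apply (2.5), **1** to the $(1-t)$-lc pair $(Y,t\Delta_Y)$. Let $\Delta'$ be the image of $\Delta_Y$ in $Y'$. Let $F$ be a general fiber of $Y'\to Y''$, and put $d=\dim F$ and $\Delta_F=\Delta'|_F$. Then $(F,t\Delta_F)$ is $(1-t)$-lc, and $-(K_F+t\Delta_F)$ is ample.

As $K_Y+\Delta_Y\sim N_Y\ge0$, the divisor $K_F+\Delta_F$ is linearly equivalent to an effective one. Hence $\Delta_F\ne0$. On the other hand, (2.5), **2** gives a very ample $H$ with
$$t\,\Delta_F\cdot H^{d-1}<-K_F\cdot H^{d-1}\le C(d,1-t).$$
So the set of components of $\Delta'$ that dominate $Y''$ is nonempty and of bounded size. It is $G$-stable, and its members come from components of $\Delta_Y$. Let $E$ be one of these components.

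*Step 2.* The stabilizer of $E$ acts on the projective model $E$ of $(\mathbb C(E),\omega_E)$, and preserves $\omega_E$. By (4.2), (b), this pair is isomorphic to one of the pairs
$$\Bigl(\mathbb C(V)(t_1,\dots,t_k),\ \pm\,\omega_V\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\Bigr),$$
where $V$ is a stratum of $Y_0$ of codimension $k+1$. This is a finite list that does not depend on $G$ or $Y$. The induction hypothesis for the members of the list completes the proof. ∎

The stratum just found lies on a model that depends on $G$. The next lemma removes this dependence.

**Lemma 4.5.** *Let $Y\to Y_0$ be adapted to $G$. Suppose that $G$ fixes every element of $C_W$, where $W$ is a stratum of $Y$ that is not uniruled. Then $C_W$ lies in a cone $C_V$ of $Y_0$ of the same dimension, $V$ is birational to $W$, and $G$ fixes every element of $C_V$.*

*Proof.* Let $r=\dim C_W$. By (4.2), (c), an $r$-dimensional cone of $Y$ whose stratum is not uniruled lies in an $r$-dimensional cone of $Y_0$, and the two strata are birational. This gives $V$. It also shows that all $r$-dimensional cones of $Y$ in $C_V$ have strata birational to $V$.

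Let $\tau$ and $\tau'$ be two such cones in $C_V$ with a common facet $\rho$ that meets the interior of $C_V$. Suppose that $g\in G$ fixes $\tau$ pointwise. Then $g\tau'$ contains $\rho$, and its stratum is not uniruled. So $g\tau'$ lies in an $r$-dimensional cone of $Y_0$. This cone contains $\rho$, hence has $C_V$ as a face, and therefore equals $C_V$.

It follows that $g\tau'$ is $\tau$ or $\tau'$. As $g\tau=\tau$, we get $g\tau'=\tau'$. Now $g$ permutes the $r$ components of $\Delta_Y$ that span $\tau'$, and fixes $r-1$ of them. So it fixes $\tau'$ pointwise.

Any two maximal cones of a subdivision of $C_V$ are joined by a chain of such pairs. The lemma follows. ∎

**Corollary 4.6.** *Fix a model $Y_0$. Every finite $G\subset\operatorname{Aut}(L/\mathbb C)$ preserving $\omega$ has a subgroup of bounded index that fixes every element of $C_V$, for some stratum $V$ of $Y_0$ that is not uniruled.*

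*Proof.* Take an adapted model $Y$, and a stratum $W$ of $Y$ as in Proposition 4.4. The subgroup preserving $W$ and each component of $\Delta_Y$ through $W$ has index at most $c\cdot n!$. It fixes $C_W$ pointwise, so Lemma 4.5 applies. ∎

## 5. Main result

**(5.1)** Let $X$ be a smooth variety of dimension $n$, and let $0\ne\eta\in P_m(X)$. Inside the total space of the canonical bundle, consider
$$X_\eta=\{(x,\tau)\mid\tau\ne0,\ \tau^{\otimes m}=\eta(x)\}.$$
It is finite étale of degree $m$ over $X\setminus\{\eta=0\}$. The tautological $n$-form $\omega_\eta$ on $X_\eta$ is regular and vanishes nowhere, and its $m$th power is the pullback of $\eta$.

The form $\omega_\eta$ is logarithmic on each component. Indeed, if $E'$ lies over a divisorial valuation $E$ with ramification index $e$, then
$$\operatorname{ord}_{E'}\omega_\eta+1=e\Bigl(\frac1m\operatorname{ord}_E\eta+1\Bigr)\ge0.$$

An automorphism of $X$ that fixes $\eta$ lifts canonically to $X_\eta$, and the lift preserves $\omega_\eta$.

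The next lemma follows the classical argument for pluricanonical representations [Uen, Section 14].

**Lemma 5.2.** *The image in $\operatorname{GL}(P_m(X))$ of a finite subgroup $G$ of $\operatorname{Aut}(X)$ has bounded order.*

*Proof.* The $X_\eta$ are the fibers of a morphism of finite type. So their $n$th Betti numbers are at most some constant $b$.

Let $g\in G$ and $g^*\eta=\zeta\eta$ with $\eta\neq0$. Then $g$ lifts to an automorphism of $X_\eta$ that multiplies $\omega_\eta$ by an $m$th root $\zeta'$ of $\zeta$. Logarithmic forms inject into cohomology [Del, 3.2.13 and 3.2.14]. Hence $\zeta'$ is an eigenvalue of an automorphism of $H^n(X_\eta,\mathbb Q)$, and has degree at most $b$ over $\mathbb Q$.

Thus the root of unity $\zeta$ has bounded order, and the image of $G$ has bounded exponent. By Burnside's theorem on linear groups, it has bounded order. ∎

**Theorem 5.3.** *Let $X$ be a variety of dimension $n$ with $\bar\kappa(X_{\rm reg})\ge0$. Then there is a constant $c$ such that every finite subgroup of $\operatorname{Aut}(X)$ has an abelian subgroup of index at most $c$, generated by at most $2n$ elements.*

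*Proof.* As $\operatorname{Aut}(X)\subset\operatorname{Aut}(X_{\rm reg})$, we may assume that $X$ is smooth. Fix $m>0$, a nonzero $\eta\in P_m(X)$, a component $X'$ of $X_\eta$, and an snc compactification $(\bar X',D)$ of $X'$.

The divisor of $\omega=\omega_\eta$ is supported in $D$. So $\bar X'$ is a model of $(\mathbb C(X'),\omega)$, and its strata are strata of $D$. For each of these strata $V$ that is not uniruled, fix $v_V\in C_V$ with $\mathbb Q$-linearly independent weights.

Let $G\subset\operatorname{Aut}(X)$ be finite. By Lemma 5.2, we may assume that $G$ fixes $\eta$. Passing to a subgroup of index at most $m$, we may assume that $G$ acts on $X'$. This action is faithful and preserves $\omega$.

By Corollary 4.6, a subgroup of bounded index fixes one of the finitely many valuations $v_V$. Now apply Theorem 3.5 to $X'$ and $v_V$. ∎

## 6. Finite groups acting on an affine variety

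For Calabi–Yau pairs, Corollary 4.6 extends from one cone to the whole skeleton.

**Lemma 6.1.** *Let $(F,\Delta)$ be a projective log canonical pair with $\Delta$ reduced. Let $\theta$ be a rational $m$-canonical form with $\operatorname{div}\theta=-m\Delta$. Then every finite group $G\subset\operatorname{Bir}(F)$ preserving $\theta$ has a subgroup of bounded index that fixes the valuation of each component of $\Delta$.*

*Proof.* Normalize $F$ in the function field of a component of the cover $\tau^{\otimes m}=\theta$. The resulting cover of $F$ is étale in codimension one, and a subgroup of $G$ of index at most $m$ lifts, as in (5.1). So we may assume that $m=1$, and we write $\omega=\theta$.

Passing to a dlt modification, we may assume that $(F,\Delta)$ is dlt. Let $Y_0\to F$ be a log resolution that is an isomorphism over the generic points of all lc centers. For these two constructions, see [Kol, 1.34 and 10.45]. The strata of $Y_0$ correspond birationally to $F$ and its lc centers.

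By Corollary 4.6, we may assume that $G$ fixes $C_V$ pointwise, where $V$ is not uniruled. The stratum $V$ is minimal. Otherwise, by adjunction, the canonical class of the corresponding normal subvariety of $F$ would be the negative of a nonzero effective divisor. Then $V$ would be uniruled by [MM].

By [Kol, 4.36 and 4.40], any two minimal lc centers are $\mathbb P^1$-linked. Thus any two minimal strata are joined by a chain with the following property. Two consecutive members $V$ and $V'$ are birational, they are divisors in a stratum $W$, and they are the only strata properly contained in $W$.

Suppose that $G$ fixes $C_V$ pointwise, and put $r=\dim C_V$. Take an adapted model $Y$, and an $(r-1)$-dimensional cone $\rho\subset C_W$ of $Y$. It lies in exactly two $r$-dimensional cones of $Y$, one in $C_V$ and one in $C_{V'}$. As $G$ fixes the first pointwise, it preserves the second. It fixes the facet $\rho$ of the second, and so fixes the second pointwise. By Lemma 4.5, $G$ fixes $C_{V'}$ pointwise.

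Hence $G$ fixes the cones of all minimal strata, and their union is $\Sigma$. ∎

**Theorem 6.2.** *Let $X$ be a smooth affine variety with $\bar\kappa(X)\ge0$. Then there are a torus $T$ acting faithfully on $X$ and a constant $c$ such that $[G:G\cap T]\le c$ for every finite subgroup $G$ of $\operatorname{Aut}(X)$.*

*Proof.* *Step 1.* We choose a minimal model. Embed $X$ as a closed subvariety of an affine space. Take a projective snc compactification $(\bar X,D)$ that maps to the projective closure. The pullback $H$ of the hyperplane at infinity is big and base point free, and its support is $D$.

For a general $H'\in|H|$ and a small rational $\epsilon>0$, put $B=D-\epsilon H+\epsilon H'$. Then $B$ is big, $(\bar X,B)$ is klt, and $K_{\bar X}+B\sim_{\mathbb Q}K_{\bar X}+D$.

By [BCHM, Theorem 1.2 and Corollary 3.9.2], there is a minimal model $\bar X\dashrightarrow M$. If $\Delta$ is the image of $D$, then $(M,\Delta)$ is log canonical and $K_M+\Delta$ is semiample. Let $M\to S$ be the associated fibration. Put $k=\mathbb C(S)$, and let $M_k$ be the generic fiber.

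Choose $m$ so that $m(K_M+\Delta)$ is the pullback of a very ample divisor on $S$, and fix $0\ne\eta\in P_m(X)$. By Lemma 5.2, we may assume that $G$ acts trivially on $P_m(X)$. Then $G$ acts trivially on $k$.

*Step 2.* We make $G$ act on $M_k$. The form $\eta$ generates $m(K_M+\Delta)$ along $M_k$, and it vanishes on every divisor contracted by $\bar X\dashrightarrow M$. So the prime divisors of $M_k$ outside $\Delta$ are exactly the prime divisors of $X$ on which $\eta$ does not vanish and whose valuations are trivial on $k$. This set is $G$-stable.

Dividing $\eta$ by the $m$th power of a rational top form on $S$, we obtain a $G$-invariant $m$-canonical form on $M_{\bar k}$ with divisor $-m\Delta_{\bar k}$. The field $\bar k$ is abstractly isomorphic to $\mathbb C$, so Lemma 6.1 applies. Thus we may assume that $G$ fixes each component of $\Delta_k$. Then $G$ acts on $M_k$ by isomorphisms in codimension one.

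The variety $M_{\bar k}$ carries a big klt boundary with numerically trivial log canonical class. It is therefore of Fano type, and $\operatorname{Cl}(M_{\bar k})$ is finitely generated. By Minkowski's theorem, we may assume that $G$ fixes the class of a fixed ample divisor defined over $k$.

Then $G\subset\mathbf H(k)$, where $\mathbf H$ is the linear algebraic $k$-group of automorphisms of $(M_k,\Delta_k)$ preserving this class. We may assume that $G\subset\mathbf H^0(k)$.

*Step 3.* We reduce to a split torus. The smooth locus of $M_{\bar k}\setminus\Delta_{\bar k}$ has $\bar\kappa\ge0$, because of the form found in Step 2. A variety with a nontrivial $\mathbb G_a$-action contains an open subset of the form $U\times\mathbb A^1$, and so has $\bar\kappa=-\infty$. Hence $\mathbf H^0_{\bar k}$ contains no $\mathbb G_a$, and $\mathbf H^0$ is a torus.

Let $\Lambda$ be its cocharacter lattice, and let $\Pi$ be the Galois group of a finite splitting field. As $k$ contains all roots of unity, the torsion subgroup of $\mathbf H^0(k)$ is $(\Lambda\otimes\mathbb Q/\mathbb Z)^\Pi$. It contains $\Lambda^\Pi\otimes\mathbb Q/\mathbb Z$ with finite index, because $H^1(\Pi,\Lambda)$ is finite.

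So we may assume that $G$ lies in $T_0=\Lambda^\Pi\otimes\mathbb C^\times$. This is the group of constant points of the maximal split subtorus of $\mathbf H^0$.

*Step 4.* We return to $X$. The complex torus $T_0$ acts on the ring
$$R=\Gamma(M_k\setminus\Delta_k,\mathcal O)$$
through a grading. By Step 2 and the normality of $M_k$, we have $\mathbb C[X]\subset R$.

Each element of $R$ lies in a finite-dimensional $T_0$-stable complex subspace. Therefore
$$T_1=\{t\in T_0\mid t\cdot\mathbb C[X]\subset\mathbb C[X]\}$$
is a closed submonoid of $T_0$, and hence a closed subgroup. It acts algebraically and faithfully on $X$, it does not depend on $G$, and it contains $G$. Its identity component is the required torus $T$. ∎

**Corollary 6.3.** *Let $X$ be a smooth affine variety with $\bar\kappa(X)\ge0$. The finite subgroups of $\operatorname{Aut}(X)$ have bounded order if and only if $X$ has no nontrivial $\mathbb G_m$-action.* ∎
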